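\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\P{{\mathcal P}}
\def\sL{{\mathsf L}}
\def\sC{{\mathsf C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem \ref{main}}
\newtheorem*{mainB}{Theorem \ref{sharp}}
\newtheorem*{mainC}{Corollary \ref{cor:norms}}

\begin{document}

\title[The finite Adamyan--Arov--Krein theorem with optimal rank]{The Adamyan--Arov--Krein theorem with optimal rank for finite Hankel and Toeplitz matrices}
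\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much the rank has to be increased for the Adamyan--Arov--Krein theorem to hold, up to a constant, for finite square matrices. Let $H$ be a Hankel matrix of any size, and let $s_k(H)$ be its distance to the matrices of rank at most $k$. For every $\eps>0$ there is a Hankel matrix $R$ such that
$$\rank R\le(1+\eps)k,\qquad \|H-R\|\le C_\eps s_k(H),$$
where $C_\eps$ depends only on $\eps$. No such estimate is possible with rank $k+o(k)$. The theorem carries over to Toeplitz matrices, to all unitarily invariant norms, and to Hankel operators on the Paley--Wiener space.
\end{abstract}
\maketitle

\section{Introduction}

For complex numbers $a_0,\ldots,a_{2N-2}$, consider the $N\times N$ Hankel matrix
$$H=\{a_{i+j}\}_{i,j=0}^{N-1}.$$
We list its singular values as $s_0(H)\ge s_1(H)\ge\cdots$, so that $s_k(H)$ is the distance in operator norm from $H$ to the matrices of rank at most $k$. The nearest such matrix is usually not Hankel. For $N=\infty$, however, it costs nothing to insist on the Hankel structure, see \cite[Ch.~4]{Peller}.

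\begin{theorem*}[Adamyan--Arov--Krein \cite{AAK}]
Let $H$ be a bounded Hankel operator on $\ell^2(\N)$, and let $k\ge0$. Then there is a Hankel operator $R$ of rank at most $k$ such that $\|H-R\|=s_k(H)$.
\end{theorem*}

This theorem underlies much of rational approximation and model reduction. In applications only finitely many of the numbers $a_j$ are known, and then it does not apply. We study the resulting question: \emph{how large must the rank of a finite Hankel matrix $R$ be, in order that $\|H-R\|\le Cs_k(H)$ with a constant independent of $H$, $N$ and $k$?} The estimates in the literature assume positivity, lose logarithmic factors, and contain an additive multiple of a norm of $H$; see Section~\ref{history}. Our main result is that any fixed proportion of extra rank is enough.

\begin{mainA}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. For every square Hankel matrix $H$ and every $k\ge0$ there is a Hankel matrix $R$ such that
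$$\rank R\le(1+\eps)k,\qquad \|H-R\|\le C_\eps s_k(H).$$
\end{mainA}

Taking $\eps<1/k$, we see that rank $k$ suffices if the constant may depend on $k$. That dependence cannot be removed, even by allowing $o(k)$ extra rank.

\begin{mainB}
Let $m\ge0$, and let $k$ be a positive multiple of $4m+2$. There is a square Hankel matrix $H$ such that every Hankel matrix $R$ of rank at most $k+m$ satisfies
$$\|H-R\|>\frac{k}{20m+10}\,s_k(H).$$
\end{mainB}

Together, the two theorems answer the question: an excess rank of $m(k)$ gives a uniform constant if and only if $m(k)+1$ is bounded below by a positive multiple of $k$. Reversing the order of the columns gives the same statements for Toeplitz matrices. Moreover, one approximant serves for all the usual norms.

\begin{mainC}
Let $H$ be a square Hankel matrix, and let $H_k$ be its singular value decomposition truncated to rank $k$. For every $\eps>0$ there is a Hankel matrix $R$ of rank at most $(1+\eps)k$ such that
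$$\|H-R\|_*\le C_\eps\|H-H_k\|_*$$
for every unitarily invariant norm $\|\cdot\|_*$.
\end{mainC}

We do not find the order of growth of $C_\eps$. It is at least $c/\eps$ by Theorem~\ref{sharp}, and our upper bound is far larger. All matrices are complex, and $R$ need not be real or positive when $H$ is.

One step of the proof uses the method of Carlsson and Perfekt \cite{CP}, who treat a Hankel form on a bounded domain by cutting it into pieces attached to the vertices and sliding the pieces along the antidiagonal. Section~\ref{sec:background} recalls this method and sets up notation. In Section~\ref{sec:first} we carry it out with a polynomial weight, obtaining a preliminary approximant. Section~\ref{sec:arcs} contains the step that gives the correct rank, a determinantal argument which works when $N$ is comparable to $k$. Section~\ref{sec:clusters} adapts it to clusters of nodes, and the two theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:appl} treats other norms and the Paley--Wiener space.

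\section{Further background and earlier results}\label{sec:background}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$. Lebesgue measure on $\T$ is normalized, and $|E|$ is the measure of $E\subset\T$. For a finite set $S\subset\C$, let $\Pi_S(z)=\prod_{x\in S}(z-x)$, and let $\Delta(S)$ be the product of the distances $|x-y|$ over the unordered pairs in $S$. The degree of a rational function is its number of poles on the Riemann sphere. The number of singular values of $A$ which exceed $t$ is denoted $\nu(A,t)$, so that $\nu(A+B,s+t)\le\nu(A,s)+\nu(B,t)$.

\subsection{Hankel matrices as functionals}\label{functionals}
Throughout, $n=N-1$, and $\P_d\subset L^2(\T)$ is the space of polynomials of degree at most $d$. The matrix $H$ represents the bilinear form $\Lambda(fg)$ on $\P_n$, where $\Lambda$ is the functional on $\P_{2n}$ given by $\Lambda(z^j)=a_j$.

Suppose that $\Lambda$ vanishes on $Q\P_{2n-d}$, where $0\ne Q\in\P_d$ and $d\le n$. Then $\rank H\le d$. If $Q$ has $d$ distinct non-zero roots $\lambda$, then
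\begin{equation}\label{nodes}
H=\sum_\lambda c_\lambda v_\lambda v_\lambda^{T},\qquad v_\lambda=(\lambda^j)_{j=0}^n,
\end{equation}
and we call these roots the \emph{nodes} of $H$. The annihilator of $Q\P_{2n-d}$ depends continuously on $Q$. Hence for general $Q$ the matrix $H$ is a limit of matrices with $d$ nodes.

\subsection{Loewner matrices}\label{loewner}
Let $X_0=\{z^N=1\}$, $X_1=\{z^N=-1\}$ and $X=X_0\cup X_1$. Every functional on $\P_{2n}$ has the form
$$\Lambda(F)=\frac1{2N}\sum_{x\in X}x\phi(x)F(x)$$
for some $\phi\colon X\to\C$. We write $H(\phi)$ for its Hankel matrix. For disjoint sets $I,I'\subset X$, put
$$\sL_{I,I'}=\left\{\frac{\phi(x)-\phi(y)}{N(x-y)}\right\}_{x\in I,\,y\in I'},\qquad \sC_{I,I'}=\left\{\frac{1}{N(x-y)}\right\}_{x\in I,\,y\in I'}.$$
In the orthonormal bases $N^{-1/2}\Pi_{X_0\setminus\{x\}}$ and $N^{-1/2}\Pi_{X_1\setminus\{y\}}$ of $\P_n$, the form $\Lambda(fg)$ has the matrix $\sL_{X_0,X_1}$. The matrix $2\sC_{X_0,X_1}$ is unitary, and therefore
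\begin{equation}\label{supbound}
\|H(\phi)\|\le\max_X|\phi|.
\end{equation}
If $r$ is a rational function without poles on $X$, then $\rank H(r)\le\deg r$. By Lagrange interpolation, the matrix \eqref{nodes} equals $H(\phi)$ for $\phi(z)=\sum c_\lambda(1-\lambda^{2N})/(z-\lambda)$, provided that no node is in $X$. The link between these matrices and rational interpolation is classical, see \cite{AA}.

\subsection{Cutting and sliding}
The method of \cite{CP} has two ingredients. Multipliers in the Wiener algebra cut a symbol into bounded pieces, one for each vertex of the domain. Blocks which do not fit are moved by the identity
$$\Lambda(z^jf\cdot g)=\Lambda(f\cdot z^jg).$$
Each piece is then a Hankel form on a cone, where Nehari's theorem is invoked. By duality, the outcome is a weak factorization theorem.

A Wiener multiplier destroys finite rank, so we cannot cut the symbol. In Lemma~\ref{factor} we cut the test function instead, after dividing out a polynomial weight. Two later steps resemble this method. In Lemma~\ref{resplit} we slide arbitrary linear factors, rather than powers of $z$, between the two arguments of $\Lambda$. In Section~\ref{sec:main} the matrix is split into two vertex pieces, to which the theorem on the half-line applies, and an interior part. Only the one-variable ideas of \cite{CP} are used. In particular, nothing below depends on Nehari's theorem for the polydisc, whose status is discussed in \cite{BP}.

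\subsection{Brief historical overview}\label{history}
Rochberg \cite{Rochberg} extended the theorems of Nehari and Kronecker to Hankel operators on a finite interval. Methods of Adamyan--Arov--Krein type for finite data were developed by Beylkin and Monz\'on \cite{BM} and by Andersson, Carlsson and de Hoop \cite{ACH}. Optimal Hankel approximation of rank one is studied in \cite{KPP}.

The closest earlier results are due to Kapralov, Lawrence, Makarov, Musco and Sheth \cite{KLMMS}. For a real positive semidefinite Toeplitz matrix $T$, they find a Toeplitz matrix $R$ of rank $\eps^{-1}k\log(1/\delta)$, up to logarithmic factors, such that
$$\|T-R\|_{S_2}\le(1+\eps)\|T-T_k\|_{S_2}+\delta\|T\|_{S_2}.$$
They also have an operator norm version, with a polylogarithmic factor in place of $1+\eps$. They ask whether the additive term can be removed, and what the least possible rank is. Our results answer both questions for approximation within a constant factor, without positivity. We do not address the factor $1+\eps$. For positive semidefinite Hankel matrices, Kapralov, Musco and Sheth \cite{KMS} obtain error $\delta\|H\|$ with rank $O(\log N\log(1/\delta))$.

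Several of our tools have a long history. Invariant subspaces of indefinite forms were applied to Toeplitz matrices by Iohvidov and Krein \cite{Ioh}, and to Hankel operators by Treil and Volberg \cite{TV}. Lemma~\ref{cuberoot} is an instance of the standard discretization of potentials, cf.~\cite{Totik}, and Lemma~\ref{cartan} is a form of Cartan's estimate. Section~\ref{sec:arcs} is modelled on Fekete points and on the maximal volume principle of Goreinov and Tyrtyshnikov \cite{GT}. The random shift in Section~\ref{sec:main} is in the spirit of \cite{NTV}.

\section{A preliminary approximation}\label{sec:first}

We begin with an approximant of larger rank. It will provide a set of nodes to work with, and it will remove a small remainder at the very end.

Two facts about a non-degenerate Hermitian form on a finite-dimensional space are needed. By Witt's theorem, an injective isometry between subspaces extends to an isometry of the whole space. By Pontryagin's theorem \cite{Pont}, if the form has $\kappa$ negative squares, then every isometry of the whole space has an invariant non-negative subspace of codimension $\kappa$.

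\begin{lemma}\label{invariant}
Suppose that $s_k(H)>0$. There are $\kappa\le k$ and $q\in\P_\kappa$, without zeros in $\D$, such that
$$|\Lambda(z^n|q|^2f\bar g)|\le 2s_k(H)\|qf\|_2\|qg\|_2,\qquad f,g\in\P_{n-\kappa}.$$
Here $z^n|q|^2f\bar g$ is the element of $\P_{2n}$ with these values on $\T$.
\end{lemma}
\begin{proof}
Choose $t\in(s_k(H),2s_k(H))$ which is not a singular value. The Hermitian form
$$t\|f\|_2^2+t\|g\|_2^2-2\re\Lambda(z^nf\bar g)$$
on $\P_n\oplus\P_n$ has eigenvalues $t\pm s_j(H)$. It is thus non-degenerate, with $\kappa\le k$ negative squares. Multiplication by $z$ is isometric on $\P_{n-1}\oplus\P_{n-1}$. Extend it to an isometry $U$ of the whole space, and let $\mathcal V$ be an invariant non-negative subspace of codimension $\kappa$.

Let $q$ be the characteristic polynomial of $U$ on the quotient by $\mathcal V$. Then $(qf,qg)=q(U)(f,g)\in\mathcal V$ for $f,g\in\P_{n-\kappa}$. Multiplying $f$ by a suitable scalar gives the inequality. It involves only $|q|$ on $\T$, so we may reflect the zeros of $q$ out of $\D$.
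\end{proof}

\begin{lemma}\label{cuberoot}
Let $P\in\P_d$ have no zeros in $\D$, and let $L\ge1$. There is a polynomial $p$ of degree at most $d/3+L+1$, without zeros in $\D$, such that
$$\left|\log|p(z)|-\tfrac13\log|P(z)|\right|\lesssim\frac1{L(1-|z|)},\qquad z\in\D.$$
\end{lemma}
\begin{proof}
Assume that $P(0)=1$, and put $\psi(\theta)=\log|1-ze^{-i\theta}|$. For each zero $\lambda$ of $P$ take one third of the harmonic measure of $1/\bar\lambda$, a point mass if $|\lambda|=1$. Add these measures, and add Lebesgue measure with a mass in $[L,L+1)$, so that the total mass is an integer $M$. The resulting measure $\mu$ satisfies $\int\psi\,d\mu=\frac13\log|P(z)|$.

Let $\theta\colon[0,M]\to[0,2\pi]$ be the quantile function of $\mu$. The intervals $I_j=\theta([j-1,j])$ have disjoint interiors and length at most $2\pi/L$. With $\theta_j=\int_{j-1}^j\theta(t)\,dt$, Taylor's formula gives
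$$\left|\int_{j-1}^j\psi(\theta(t))\,dt-\psi(\theta_j)\right|\le\frac{2\pi}L\int_{I_j}|\psi''|\,d\theta.$$
Since $|\psi''(\theta)|\le|1-ze^{-i\theta}|^{-2}$, summation shows that $p(z)=\prod_j(1-ze^{-i\theta_j})$ works.
\end{proof}

The next lemma is a weighted form of the weak factorization in \cite{CP}. Its constant is independent of the weight.

\begin{lemma}\label{factor}
Let $q\in\P_\kappa$ have no zeros in $\D$, where $3\kappa\le n$, and put $l=n-\kappa$. For every $G\in q\P_{2l-\kappa}$ there are $f_i,g_i\in\P_l$ such that
$$z^{-l}G=\sum_{i=1}^3f_i\bar g_i\ \text{ on }\T,\qquad \sum_{i=1}^3\|qf_i\|_2\|qg_i\|_2\lesssim\|q^2G\|_1.$$
\end{lemma}
\begin{proof}
If $n<12$, write $G=G_1+z^lG_2$ with $G_1\in\P_{l-1}$. This suffices, since on polynomials of bounded degree all norms are equivalent, and multiplicative up to constants. So assume that $n\ge12$ and $G\ne0$, and put $L=\lfloor n/12\rfloor$ and $\rho=e^{-1/n}$.

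If $u\in\P_{2n}$ has no zeros in $\D$, then $\re(zu'/u)\le n$ there. Hence
\begin{equation}\label{radial}
|u(r_2x)|\lesssim|u(r_1x)|,\qquad \rho^3\le r_1\le r_2\le1,\ x\in\T.
\end{equation}
Let $P_0\in\P_{2n-3\kappa}$ have no zeros in $\D$ and satisfy $|P_0|=|G/q|$ on $\T$. Put $P=qP_0$ and $O=q^3P_0$, so that $\|O\|_1=\|q^2G\|_1$.

We first construct a majorant of $P$. Lemma~\ref{cuberoot} gives $p$ with $|p|$ comparable to $|P_0|^{1/3}$ on $\rho\T$. Let $F$ be the Fej\'er kernel of degree $L-1$ and put $K(\theta)=F(\theta)+F(\theta+\pi/L)$. Then
$$K(\theta)\ge\frac{4}{L(|\theta|+\pi/L)^2},\qquad|\theta|\le\pi,$$
so a constant multiple of $K$ dominates the Poisson kernel at radius $\rho$. By the Fej\'er--Riesz theorem, $K*|O|^{1/3}=|s|^2$ for some $s\in\P_{L-1}$ without zeros in $\D$. Subharmonicity, \eqref{radial} and Young's inequality give
$$|O(\rho x)|^{1/3}\lesssim|s(\rho x)|^2,\qquad\|s\|_6^2\le2\|O\|_1^{1/3}.$$
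Thus $h_0=ps$ has degree at most $l-2L$, and on $\rho\T$ it satisfies
$$|P|\lesssim|h_0|^2,\qquad|qh_0|^2\lesssim|O|^{2/3}|s|^2.$$
Put $h(z)=h_0(\rho^2z)$. By \eqref{radial}, the monotonicity of integral means and H\"older's inequality,
\begin{equation}\label{qh}
\|qh\|_2^2\lesssim\|O\|_1.
\end{equation}

The function
$$\Phi(z)=\frac{z^{-l}G(z)}{h(z)\overline{h(1/\bar z)}}=\sum_{j\in\Z}c_jz^j$$
is analytic for $\rho^2<|z|<\rho^{-2}$. For $x\in\T$ we have $|G(x)|=|P(x)|$ and, by the maximum principle, $|G(x/\rho)|\le\rho^{-2l}|P(\rho x)|$. Hence \eqref{radial} shows that $|\Phi|\lesssim1$ on both $\T$ and $\rho^{-1}\T$.

Now we cut. Let $\Phi_0$ be the Fej\'er mean of $\Phi$ of degree $L-1$, and let
$$\Phi_\pm=\sum_{j>0}\min(j/L,1)c_{\pm j}z^{\pm j},$$
so that $\Phi=\Phi_++\Phi_0+\Phi_-$. Clearly $|\Phi_0|\lesssim1$ on $\T$. The function $\Phi_+$ is the convolution of $\Phi(\cdot/\rho)$ with the kernel
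$$\frac{\rho z(1-\rho^Lz^L)}{L(1-\rho z)^2},$$
whose $L^1$-norm is at most $2/(L(1-\rho^2))\lesssim1$. Hence $\Phi_+$ is bounded on $\T$ by an absolute constant, and then so is $\Phi_-$.

The spectrum of $h\Phi_+$ is non-negative. It is also bounded above by $l$, because $h\Phi_+=z^{-l}G/\bar h-h(\Phi_0+\Phi_-)$. Thus $h\Phi_+\in\P_l$, and likewise $h\overline{\Phi_-}\in\P_l$. The middle piece is brought into $\P_l$ by sliding it $L$ steps:
$$z^{-l}G=(h\Phi_+)\,\bar h+h\,\overline{(h\overline{\Phi_-})}+(z^Lh\Phi_0)\,\overline{(z^Lh)}.$$
The estimate now follows from \eqref{qh}.
\end{proof}

\begin{proposition}\label{coarse}
For every Hankel matrix $H$ and every $k\ge0$ there is a Hankel matrix $R$ with $\rank R\le3k$ and $\|H-R\|\lesssim s_k(H)$. If $3k\le n$ and $s_k(H)>0$, then $R$ can be taken of the form \eqref{nodes}, with at most $3k$ nodes.
\end{proposition}
\begin{proof}
If $3k>n$ or $s_k(H)=0$, take $R=H$. Otherwise let $q$ be as in Lemma~\ref{invariant}, and let $Q\in\P_{3\kappa}$ be equal to $z^\kappa|q|^2q$ on $\T$. By Lemmas~\ref{invariant} and \ref{factor},
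$$|\Lambda(F)|\lesssim s_k(H)\|F\|_1,\qquad F\in Q\P_{2n-3\kappa}.$$
Extend this restriction of $\Lambda$ to $\P_{2n}$ with the same $L^1$-bound. The Hankel matrix $E$ of the extension satisfies $\|E\|\lesssim s_k(H)$, and Section~\ref{functionals} applies to $H-E$.
\end{proof}

\section{Rational approximation on arcs}\label{sec:arcs}

In this section $Y$ is a set of $2l$ consecutive points of $X$, possibly all of $X$. We fix $\phi\colon X\to\C$ and $k\ge0$ such that $s_k(H(\phi))\le1$.

For $S\subset Y$ with $2j$ points, let $\tau(S)$ be the determinant with rows
$$(1,x,\ldots,x^{j-1},\ \phi(x),x\phi(x),\ldots,x^{j-1}\phi(x)),\qquad x\in S.$$
Define
$$W(S)=\frac{|\tau(S)|}{N^{j/2}\Delta(S)^{1/2}},\qquad W_j=\max_{\#S=2j}W(S),\qquad W_0=1.$$
Split $S$ in any way into sets $I,I'$ with $j$ points each. Eliminating the first $j$ columns by Lagrange interpolation at $I'$ gives
$$|\tau(S)|=N^j|\det\sL_{I,I'}|\prod_{x\in I,\,y\in I'}|x-y|.$$
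By Cauchy's determinant formula it follows that
\begin{equation}\label{W}
W(S)=\frac{|\det\sL_{I,I'}|}{|\det\sC_{I,I'}|^{1/2}}.
\end{equation}
The point of the normalization is that the right hand side does not depend on the splitting.

\begin{lemma}\label{resplit}
If $k\le j\le l$, then $W_j\le C^lW_k$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $Y_i=Y\cap X_i$, and let $V_j$ be the largest modulus of a $j\times j$ minor of $\sL_{Y_0,Y_1}$. This matrix has singular values $\sigma_i$ with $\sigma_k\le1$. Since $\|\sC_{X_0,X_1}\|\le1$, \eqref{W} gives $V_k\le W_k$. Therefore
$$V_j\le\prod_{i<j}\sigma_i\le\prod_{i<k}\sigma_i\le\binom lkV_k\le2^lW_k.$$
It remains to show that $W(S)\le C^lV_j$ whenever $\#S=2j$.

List $S$ along $Y$ as $\alpha_1,\beta_1,\ldots,\alpha_j,\beta_j$, and let $I=\{\alpha_i\}$ and $I'=\{\beta_i\}$. By Ptolemy's theorem,
\begin{equation}\label{ptolemy}
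|\det\sC_{I,I'}|=\prod_i\frac1{N|\alpha_i-\beta_i|}\prod_{i<r}\frac{|\alpha_i-\alpha_r||\beta_i-\beta_r|}{|\alpha_i-\beta_r||\beta_i-\alpha_r|}\ge\prod_ie^{-N|\alpha_i-\beta_i|}\ge e^{-2\pi l}.
\end{equation}
Distribute the points of $Y\setminus S$ alternately as well. We obtain a partition $Y=Y_0'\cup Y_1'$ into sets of $l$ points, with $I\subset Y_0'$ and $I'\subset Y_1'$. If $x_i$ and $x_i'$ are the $i$th points of $Y_0$ and $Y_0'$, then $|x_i-x_i'|\lesssim1/N$. The same holds for $Y_1$ and $Y_1'$.

Consider the bilinear form
$$(f,g)\mapsto\frac1N\sum_{x\in Y}\frac{\phi(x)f(x)g(x)}{\Pi_Y'(x)}$$
on $\P_{l-1}$. In the bases $\Pi_{Y_0'\setminus\{x\}}$ and $\Pi_{Y_1'\setminus\{y\}}$ its matrix is $\sL_{Y_0',Y_1'}$, and similarly without the primes. Hence $\sL_{Y_0',Y_1'}=T_0\sL_{Y_0,Y_1}T_1^T$, where
$$T_0(p,r)=\frac{\prod_{i\ne p}(x_r-x_i')}{\prod_{i\ne r}(x_r-x_i)},$$
and $T_1$ is defined analogously. Put $u_{ri}=(x_i-x_i')/(x_r-x_i)$ and $h_r=\re\sum_{i\ne r}u_{ri}$. We have $\sum_{i\ne r}|u_{ri}|^2\lesssim1$, and $\log|1+u|\le\re u+|u|^2/2$ for all $u\in\C$. It follows that
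$$|T_0(p,r)|\lesssim\frac{e^{h_r}}{1+N|x_p-x_r|},$$
so the $r$th column of $T_0$ has norm $\lesssim e^{h_r}$. Hilbert's inequality on the roots of unity gives $\sum h_r^2\lesssim l$, whence $\sum|h_r|\lesssim l$. By Hadamard's inequality, every minor of $T_0$ is at most $C^l$ in modulus. The same is true of $T_1$.

The Cauchy--Binet formula now gives $|\det\sL_{I,I'}|\le C^lV_j$, with a new constant. Together with \eqref{W} and \eqref{ptolemy}, this finishes the proof.
\end{proof}

\begin{proposition}\label{arc}
For every integer $m\ge0$ there is a rational function $r$ of degree at most $k+4m$, without poles on $X$, such that
$$\max_Y|\phi-r|\le e^{Cl/(m+1)}.$$
\end{proposition}
\begin{proof}
It suffices to find $p,q\in\P_{k+4m}$, $q\ne0$, such that
\begin{equation}\label{linearized}
|\phi q-p|\le\gamma|q|\ \text{ on }Y,\qquad\gamma<e^{Cl/(m+1)}.
\end{equation}
Indeed, let $f$ be the polynomial of least degree which interpolates $\phi$ at the zeros of $q$ in $Y$. Then $r=(p+tf)/(q+t)$ works for small $t\ne0$. If $k+m\ge l$, counting dimensions gives \eqref{linearized} with $\gamma=0$. So assume that $k+m+1\le l$.

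By Lemma~\ref{resplit} there is $j\le k+m$ such that
$$W_j>0,\qquad W_{j+1}\le\omega W_j,\qquad\omega=C^{l/(m+1)}.$$
(If one of $W_1,\ldots,W_{k+m+1}$ vanishes, let $W_{j+1}$ be the first which does.) Choose $S$ with $2j$ points and $W(S)=W_j$.

For $y\in Y\setminus S$, form the determinant $\tau(S\cup\{y,z\})$ with a variable $\zeta$ in place of $\phi(z)$. Divide it by $\tau(S)|\Pi_S(y)|^{1/2}$, and write the result as $\zeta q_y(z)-p_y(z)$, where $p_y,q_y\in\P_j$. Then $\phi q_y-p_y$ vanishes on $S\cup\{y\}$. Since $W(S\cup\{x,y\})\le\omega W(S)$,
\begin{equation}\label{residual}
|\phi(x)q_y(x)-p_y(x)|\le\omega\,(N|x-y|)^{1/2}|\Pi_S(x)|^{1/2},\qquad x\in Y\setminus S.
\end{equation}
Passing to the basis $1,(z-y),\ldots,(z-y)z^{j-1}$ in both blocks of columns, we also find that
\begin{equation}\label{denominator}
|q_y(y)|=|\Pi_S(y)|^{1/2}.
\end{equation}

We glue these local solutions together. Let $b$ be the automorphism of $\D$ which vanishes at $(1-l/N)x_0$, where $x_0$ is the midpoint of the arc spanned by $Y$. Then $|b(x)-b(y)|\gtrsim N|x-y|/l$ for $x,y\in Y$. The functions
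$$\kappa_y(z)=\Big(\frac1{m+1}\sum_{i=0}^m\big(b(z)\overline{b(y)}\big)^i\Big)^2$$
are quotients of elements of $\P_{2m}$, with a common denominator which does not vanish on $\T$. They satisfy $\kappa_y(y)=1$ and
$$|\kappa_y(x)|\lesssim\frac{\ell^2}{(N|x-y|)^2},\qquad\ell=\frac l{m+1}.$$
Let $\xi_y$ be independent standard complex Gaussians, and put
$$q=\sum_{y\in Y\setminus S}\xi_y\kappa_yq_y,\qquad p=\sum_{y\in Y\setminus S}\xi_y\kappa_yp_y.$$
Then $\phi q=p$ on $S$. For $x\in Y\setminus S$, consider the centered Gaussians $(\phi q-p)(x)$ and $q(x)$, both divided by $|\Pi_S(x)|^{1/2}$. By \eqref{residual} the first has variance $\lesssim\omega^2\ell^4$, and by \eqref{denominator} the second has variance at least $1$. Comparing them with $\gamma^{1/2}$ and $\gamma^{-1/2}$, respectively, we get
$$\mathbb P\big(|\phi q-p|(x)>\gamma|q(x)|\big)\lesssim\omega^2\ell^4/\gamma.$$
Let $\gamma$ be a large multiple of $\omega^2\ell^5$. Then the expected number of points where this happens is less than $m+1$. So there is an outcome with $q\ne0$ and at most $m$ such points. Multiply $p$ and $q$ by the common denominator and by a linear factor for each of these points. This gives \eqref{linearized}, with degree at most $j+3m$.
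\end{proof}

\section{On clusters of nodes}\label{sec:clusters}

Let $\eta>0$ be smaller than a suitable absolute constant, and let $B\ge1$. To a short arc $J=\{x_0e^{i\theta}:|\theta|\le\theta_0\}$ we associate the M\"obius coordinate $w$ determined by
$$w(x_0e^{i\theta})=\frac{\tan(\theta/2)}{\tan(\theta_0/2)}.$$
It takes $\T$ to the extended real line and $J$ to $[-1,1]$. A \emph{cluster over $J$} is a set of $K$ points $\lambda\in\C\setminus\T$ such that
\begin{gather}
|w(\lambda)|\le1-\eta,\qquad|\im w(\lambda)|\le\eta^9,\label{cl1}\\
N|J|/B\le K\le\eta^9N|J|,\label{cl2}\\
K\ge K_0,\qquad|J|\le\delta_0.\label{cl3}
\end{gather}
Here $K_0$ is large and $\delta_0$ is small, as required by the proofs below. Both depend only on $\eta$ and $B$.

We shall pass from discrete to continuous bounds by the following observation. If $v$ is rational of degree $d$, then $\{|v|>1\}\cap\T$ has at most $2d$ boundary points. Hence, if $|v|\le1$ at consecutive points of a grid, then $|v|\le1$ on all but at most $2d$ of the intervals between them.

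Identify a sequence $(c_j)\in\ell^2(\Z)$ with $\sum c_jz^{-j}\in L^2(\T)$. We first show that the vectors $v_\lambda$ of a cluster essentially span a subspace of $L^2(J)$.

\begin{lemma}\label{localized}
Let $E$ be an isometry of $\C^K$ onto the span of the vectors $v_\lambda$ of a cluster over $J$. Then
$$\|\chi_{\T\setminus J}E\|_{S_2}^2\le3\eta K.$$
\end{lemma}
\begin{proof}
Fix $\alpha\in\T$. Restriction to the grid $Z=\{z^N=\alpha\}$, with normalized counting measure, is isometric on the range of $E$. On $Z$ we have $v_\lambda=(1-\lambda^N/\alpha)z/(z-\lambda)$. Up to the factor $z$, the restrictions therefore form the space $\mathcal R$ spanned by the functions $1/(z-\lambda)$.

Let $v\in\mathcal R$ satisfy $\max_Z|v|=1$, and regard it as a function of $w$. Let $d\mu=dt/(\pi(1+t^2))$ on $\R$. Each grid interval has $\mu$-measure $\lesssim1/(N|J|)$, so $\beta=\mu(\{|v|>1\})\lesssim\eta^9$ by \eqref{cl2}. Let $c$ be the $\mu$-mean of $\log|v|$. Factoring $v$ shows that $\log|v|-c$ has norm $\lesssim K$ in $L^2(\mu)$. Hence
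$$c\le\int\log^+|v|\,d\mu\le\beta c^++CK\beta^{1/2},$$
and so $\int\log^+|v|\,d\mu\lesssim\eta^{9/2}K$.

In either half-plane, $\log^+|v(w)|$ is at most the Poisson integral of its boundary values plus the sum of $2|\im p|/|w-p|$ over the poles $p$. Integrating with respect to area, we obtain from \eqref{cl1} that
$$\int_{|w|<1}\log^+|v|\,dA\lesssim\eta^{9/2}K.$$
Thus there is $\rho\in(1-\eta,1-\eta/2)$ such that the mean of $\log^+|v|$ over $|w|=\rho$ is $\lesssim\eta^{7/2}K$.

Suppose in addition that $v$ vanishes to order $m=\lceil\eta K\rceil$ at $w=\infty$. Then $(w/\rho)^mv$ is analytic for $\rho\le|w|\le\infty$. For $|w|\ge1$, Poisson's inequality gives
$$\log|v(w)|\le C\eta^{5/2}K-m\log(|w|/\rho)\le-\eta^2K/4-\log|w|.$$
Consequently, if $K_0$ is large,
$$\sum_{x\in Z\setminus J}|v(x)|^2\le CN|J|e^{-\eta^2K/2}\le CBKe^{-\eta^2K/2}\le\eta\sum_{x\in Z}|v(x)|^2.$$
This holds on a subspace of $\mathcal R$ of codimension at most $m$. The compression of $\chi_{Z\setminus J}$ to $\mathcal R$ therefore has trace at most $m+\eta K\le3\eta K$. Averaging over $\alpha$ proves the lemma.
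\end{proof}

\begin{lemma}\label{cartan}
Let $v$ be rational of degree at most $d$, where $d\ge1$. Suppose that $|v|\le1$ on a subset of $[R,2R]$ of length at least $R/2$. Then there is $\rho\in[R,2R]$ such that $|v(w)|\le e^{Cd}$ whenever $\big||w|-\rho\big|\le Re^{-Cd}$.
\end{lemma}
\begin{proof}
Assume that $R=1$. Let $\Psi(t)=\sum_p\log\big(1+10/|t-|p||\big)$, the sum taken over the finite zeros and poles of $v$. Since $\int_1^2\Psi\lesssim d$, there is $\rho\in[1,2]$ with $|v(\rho)|\le1$ and $\Psi(\rho)\lesssim d$. In particular $|\rho-|p||\ge10e^{-\Psi(\rho)}$ for all $p$. If $\big||w|-\rho\big|\le e^{-\Psi(\rho)}/2$, then comparing $v(w)$ with $v(\rho)$ factor by factor gives $|v(w)|\le e^{\Psi(\rho)}$.
\end{proof}

\begin{proposition}\label{cluster}
Let $H$ be of the form \eqref{nodes}, where the nodes form a cluster of $K$ points, and let $t>0$. There is a Hankel matrix $R$ such that
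$$\rank R\le\min\big(K,\ \nu(H,t)+8\eta K\big),\qquad\|H-R\|\le C_{\eta,B}\,t.$$
\end{proposition}
\begin{proof}
We may assume that $t=1$ and that $k+8\eta K<K$, where $k=\nu(H,1)$. Write $H=H(\phi)$, where $\phi$ is rational with at most simple poles, located at the nodes. Let $D$ be a large number depending only on $\eta$.

If $\delta_0$ is small, the points of $X$ in $|w|\le4D^2$ have spacing comparable to $1/(N|J|)$ in the coordinate $w$. Let $Y$ consist of the points with $|w|\le3D^2$, adding one if their number is odd. Then $\#Y\lesssim D^2BK$. Proposition~\ref{arc} gives a rational function $r$ of degree at most $k+4\eta K$ and a constant $\gamma=\gamma(\eta,B)$ such that
$$v=(\phi-r)/\gamma$$
is bounded by $1$ on $Y$. We must correct $r$ outside $Y$, where nothing is known about it.

The degree of $v$ is at most $2K$. By \eqref{cl2}, the part of $[-2D^2,2D^2]$ where $|v|>1$ has length $\lesssim\eta^9$. Lemma~\ref{cartan} thus provides radii $\rho_1\in[2,4]$ and $\rho_2\in[D^2,2D^2]$, with annuli around them on which $|v|\le e^{CK}$. Put
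$$\chi(w)=\frac1{1+(w/D)^m},\qquad m=2\lceil\eta K\rceil\le4\eta K.$$
Then $0\le\chi\le1$ on $\R$. Moreover, $|1-\chi|\le2(5/D)^m$ on the first annulus, and $|\chi|\le2(5/D)^m$ on the second.

Write
$$(1-\chi)v=f_1+g_1,\qquad\chi v=f_2+g_2,$$
where $f_i$ is the sum of the principal parts at the poles in $|w|<\rho_i$. Apply Cauchy's formula on the inner and the outer boundary of the $i$th annulus. It shows that $f_i$ on $|w|\ge\rho_i$, and $g_i$ on $|w|\le\rho_i$, are bounded by $e^{CK}(5/D)^m$, where $C$ is absolute. Fix $D$ so that this is at most $1$.

Let $\tilde v=f_1+f_2$. The three representations
$$\tilde v=v-g_1-g_2=\chi v+f_1-g_2=f_1+f_2,$$
used for $|w|\le\rho_1$, for $\rho_1\le|w|\le\rho_2$ and for $|w|\ge\rho_2$, show that $|\tilde v|\le3$ on all of $X$. Consider
$$\tilde r=\phi-\gamma\tilde v=r+\gamma(v-\tilde v).$$
In $|w|\le\rho_1$ it has the same poles as $r$. Elsewhere $\phi$ is analytic, so each pole of $\tilde r$ comes from $r$ or $\chi$, counting multiplicities. Hence $\deg\tilde r\le\deg r+m$, and by \eqref{supbound} we may take $R=H(\tilde r)$.
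\end{proof}

\section{Approximation with optimal rank}\label{sec:main}

For $\lambda\notin\T$, let $a$ be whichever of $\lambda$ and $1/\bar\lambda$ lies in $\D$. We call $y_\lambda=1-|a|$ the \emph{height} of $\lambda$, and we let $P_\lambda$ be the Poisson kernel at $a$. The next lemma sorts most nodes into clusters and a set of low density.

\begin{lemma}\label{sorting}
For every small $\eta>0$ there are constants $B$, $M$ and $A'$ with the following property. Suppose that $k\ge1$, that $N>A'k$, and that we are given at most $3k$ non-zero points of height at least $M/N$. After discarding $\lesssim\eta k$ of them, the rest can be divided into clusters over non-overlapping arcs and a set $\mathcal D$ such that
\begin{equation}\label{deep}
\sum_{\lambda\in\mathcal D}P_\lambda\le\eta N\ \text{ on }\T,\qquad\sum_{\lambda\in\mathcal D}\int_\Omega P_\lambda\le3\eta k.
\end{equation}
Here $\Omega\subset\T$ is a set containing all the arcs.
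\end{lemma}
\begin{proof}
Put $\delta=\eta^{10}$ and $\sigma=\sum P_\lambda$, and let $\mathcal M$ be the uncentered maximal operator on $\T$. Let $I_\lambda$ be the open arc with center $\lambda/|\lambda|$ and radius $y_\lambda/\delta$. Define open sets by
$$\Omega_0=\{\mathcal M\sigma>\delta N\},\qquad\Omega_{i+1}=\Omega_i\cup\bigcup\Big\{I_\lambda:\int_{\Omega_i}P_\lambda>\eta\Big\}.$$
For $x\in I_\lambda$ we have $\int_{\Omega_i}P_\lambda\lesssim\delta^{-1}\mathcal M\chi_{\Omega_i}(x)$. The weak type inequality therefore gives
$$|\Omega_0|\lesssim k/(\delta N),\qquad|\Omega_{i+1}|\lesssim(\eta\delta)^{-1}|\Omega_i|.$$

At stage $i$, call $\lambda$ \emph{deep} if $\int_{\Omega_i}P_\lambda\le\eta$, and \emph{shallow} if $I_\lambda\subset\Omega_i$. Each point is neither deep nor shallow at no more than one stage. So there is $i\le1/\eta$ at which at most $3\eta k$ points are neither. Discard these and put $\Omega=\Omega_i$. Then $|\Omega|\le Ak/N$, where $A\ge1$ depends only on $\eta$. Set $B=A/\eta$, which determines $K_0$ and $\delta_0$, and set $A'=A/\delta_0$. Thus $|\Omega|\le\delta_0$.

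Let $\mathcal D$ be the set of deep points. The second inequality in \eqref{deep} is immediate. For the first, let $x'$ be a point of $\T\setminus\Omega$ nearest to $x\in\T$. A deep point satisfies $|x-a|\ge|x-x'|/10$, since otherwise $\int_\Omega P_\lambda\gtrsim1$. Hence
$$\sum_{\lambda\in\mathcal D}P_\lambda(x)\lesssim\sigma(x')\le\delta N.$$

We turn to the shallow points. On a component $\{e^{i\theta}:\alpha<\theta<\beta\}$ of $\Omega$, use the coordinate $s=\log\frac{\theta-\alpha}{\beta-\theta}$, and cut it at the points where $s\in u+\Z$. Each resulting arc $J$ has length comparable to its distance from $\T\setminus\Omega$, and on $J$ the coordinates $s$ and $w$ are uniformly bi-Lipschitz equivalent. Averaging over $u\in[0,1]$, we can arrange that all but $\lesssim\eta k$ shallow points satisfy $|w(\lambda/|\lambda|)|\le1-2\eta$, for the arc $J$ containing $\lambda/|\lambda|$. Discard the exceptions.

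The remaining points over $J$ have $y_\lambda\lesssim\delta|J|$. They thus satisfy \eqref{cl1}, and $\int_JP_\lambda\ge1/2$. Since a bounded dilate of $J$ meets $\T\setminus\Omega_0$, their number $K_J$ satisfies
$$K_J\le2\int_J\sigma\lesssim\delta N|J|.$$
Finally discard the points over those arcs for which $K_J<N|J|/B$. There are at most $N|\Omega|/B\le\eta k$ of them. For the other arcs \eqref{cl2} holds, and $K_J\ge N|J|/B\gtrsim M/B$. So \eqref{cl3} holds if $M$ is large.
\end{proof}

\begin{theorem}\label{main}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. For every square Hankel matrix $H$ and every $k\ge0$ there is a Hankel matrix $R$ such that
$$\rank R\le(1+\eps)k,\qquad\|H-R\|\le C_\eps s_k(H).$$
\end{theorem}
\begin{proof}
We may assume that $k\ge1$ and $s_k(H)=1$. It suffices to obtain, for each small $\eta$, rank at most $(1+C\eta^{1/2})k$ and error at most $C_\eta$.

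Take $B$, $M$ and $A'$ from Lemma~\ref{sorting}, enlarging $A'$ so that $A'\ge2M+4$. If $N\le A'k$, apply Proposition~\ref{arc} with $Y=X$ and $m=\lfloor\eta k\rfloor$, and use \eqref{supbound}. Assume from now on that $N>A'k$.

\smallskip\noindent\emph{Step 1: cutting the matrix.}
By Proposition~\ref{coarse}, we may replace $H$ by a matrix with at most $3k$ nodes and $s_k(H)\le t$, where $t$ is an absolute constant. For some integer $0\le i\le1/\eta$, at most $3\eta k$ nodes satisfy
$$\big|\log|\lambda|-4Mi/N\big|<2M/N.$$
Replace $a_j$ by $e^{-4Mij/N}a_j$. This multiplies $H$ on both sides by a diagonal contraction whose inverse has norm at most $e^{4M/\eta}$. It is therefore enough to approximate the new matrix, all but $3\eta k$ of whose nodes have height at least $M/N$.

Apply Lemma~\ref{sorting} to these nodes. The terms of \eqref{nodes} which belong to the other nodes, or to discarded nodes, are included in $R$ as they are. This costs rank $\lesssim\eta k$. What remains is
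$$H'=H_++H_-+\sum_JH_J,\qquad\nu(H',t)\le(1+C\eta)k.$$
Here $H_+$ and $H_-$ collect the nodes of $\mathcal D$ inside and outside $\T$, and $H_J$ collects the cluster over $J$. We let $\alpha$ run over $+$, $-$ and the arcs $J$. The number of nodes of $H_\alpha$ is $K_\alpha$, and $K=\sum K_\alpha\le3k$.

\smallskip\noindent\emph{Step 2: counting singular values.}
Let $U_+$, $U_-$ and $U_J$ be isometries from $\C^{K_\alpha}$ onto the subspaces of $\ell^2(\Z)$ spanned by
$$(\lambda^j)_{j\ge0},\qquad(\lambda^j)_{j\le n},\qquad(\lambda^j)_{0\le j\le n},$$
respectively, where $\lambda$ runs over the corresponding nodes. Let $E_\alpha$ be $U_\alpha$ followed by restriction to $0\le j\le n$. Then
$$H_\alpha=E_\alpha A_\alpha E_\alpha^T.$$
The matrix $A_J$ has the same non-zero singular values as $H_J$. The operators $U_\pm A_\pm U_\pm^T$ are Hankel operators on a half-line which extend $H_\pm$. Let $U$ and $E$ be the block rows formed by the $U_\alpha$ and the $E_\alpha$. We claim that $E$ has $\lesssim\eta^{1/2}k$ singular values below $1/2$.

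Up to reflection and translation, the range of $U_\pm$ is the model space $H^2\ominus\Theta H^2$ of a Blaschke product $\Theta$ of degree $K_\pm$. In the identification of Section~\ref{sec:clusters}, the kernel of $U_\pm U_\pm^*$ has diagonal $\sum P_\lambda$, the sum taken over the nodes of $H_\pm$. Up to reflection, this is also $|\Theta'|$. So \eqref{deep} gives
$$\|\chi_\Omega U_\pm\|_{S_2}^2\le3\eta k.$$
The projection of $z^j$ onto the model space has squared norm $\sum_{i>j}|\hat\Theta(i)|^2$. With $L=\lfloor N/2\rfloor$, \eqref{deep} also gives
$$\sum_{j\ge L}\sum_{i>j}|\hat\Theta(i)|^2\le\frac{\|\Theta'\|_2^2}{L}\le\frac{\eta NK_\pm}L\lesssim\eta k.$$

Let $\pi_+$ and $\pi_-$ be the restrictions to $0\le j<N/2$ and to $N/2\le j\le n$. Let $\tilde E$ be the block row with blocks
$$\chi_{\T\setminus\Omega}\pi_+U_+,\qquad\chi_{\T\setminus\Omega}\pi_-U_-,\qquad\chi_JU_J.$$
It is a contraction, because $\pi_+$ and $\pi_-$ have orthogonal ranges, and the arcs and $\T\setminus\Omega$ do not overlap. The two estimates above and Lemma~\ref{localized} show that
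$$\|U-E\|_{S_2}^2+\|U-\tilde E\|_{S_2}^2\lesssim\eta k.$$
Since $\|U\|_{S_2}^2=K$, the positive matrix $I-\tilde E^*\tilde E$ has trace $\lesssim\eta^{1/2}k$. So $\tilde E$ has $\lesssim\eta^{1/2}k$ singular values below $3/4$. As $\nu(E-\tilde E,1/4)\lesssim\eta k$, the claim follows.

There is consequently an operator $F$ with $\|F\|\le2$ and $\rank(I-FE)\lesssim\eta^{1/2}k$. Since $H'=E(\bigoplus A_\alpha)E^T$, the difference $\bigoplus A_\alpha-FH'F^T$ has rank $\lesssim\eta^{1/2}k$. Therefore
\begin{equation}\label{additive}
\sum_\alpha\nu(A_\alpha,4t)\le(1+C\eta^{1/2})k.
\end{equation}

\smallskip\noindent\emph{Step 3: reassembling.}
Apply the Adamyan--Arov--Krein theorem to the two half-line operators, and restrict the approximants to $0\le j\le n$. Apply Proposition~\ref{cluster} to each $H_J$. We obtain Hankel matrices $R_\alpha$ such that
$$\rank R_\alpha\le\min\big(K_\alpha,\ \nu(A_\alpha,4t)+8\eta K_\alpha\big),\qquad\|H_\alpha-R_\alpha\|\le C_\eta.$$
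Each difference $H_\alpha-R_\alpha$ has rank at most $2K_\alpha$. The Hankel matrix $G=H'-\sum R_\alpha$ thus has trace norm at most $6C_\eta k$, and
$$s_{\lfloor\eta k\rfloor}(G)\le6C_\eta/\eta.$$
By Proposition~\ref{coarse}, there is a Hankel matrix $R_0$ of rank at most $3\eta k$ with $\|G-R_0\|\lesssim C_\eta/\eta$. In view of \eqref{additive}, $R_0+\sum R_\alpha$ is the required approximant of $H'$.
\end{proof}

We now show that the rank in Theorem~\ref{main} cannot be improved.

\begin{theorem}\label{sharp}
Let $m\ge0$, and let $k$ be a positive multiple of $4m+2$. There is a square Hankel matrix $H$ such that every Hankel matrix $R$ of rank at most $k+m$ satisfies
$$\|H-R\|>\frac k{20m+10}\,s_k(H).$$
\end{theorem}
\begin{proof}
Put $d=2m+1$, write $k=(2p-2)d$, and let $N=k+2d$. Define
$$q(z)=c\sum_{j=1}^p\sin\Big(\frac{\pi j}{p+1}\Big)z^{2j-2},\qquad u=(1-z^2)q,\qquad Q(z)=q(z^d),$$
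where $c$ is chosen so that $\|q\|_2=1$. Then $\|u\|_2=2\sin\frac{\pi}{2p+2}\le\frac\pi{p+1}$. The polynomial $Q$ has degree $k$, and the functions $z^iQ$, $0\le i<2d$, form an orthonormal basis of $\mathcal K=Q\P_{2d-1}\subset\P_n$.

Let $\Lambda_0(F)$ be the coefficient of $z^{k-1}$ in the remainder of $F$ modulo $Q$. Its Hankel matrix $H^{(0)}$ has rank $k$ and kernel $\mathcal K$. Let $\Lambda_1$ be a functional such that, for $0\le j\le4d-2$, the value $\Lambda_1(z^jQ^2)$ is $1$ if $j=d-1$ and $0$ otherwise. With $H^{(1)}$ its Hankel matrix, we take $H=tH^{(0)}+H^{(1)}$ for large $t$.

Suppose that $G_t\to G$ as $t\to\infty$. Then the block of $tH^{(0)}+G_t$ on $\mathcal K^\perp\times\mathcal K^\perp$ is eventually invertible, and its Schur complement converges to the restriction of $G$ to $\mathcal K\times\mathcal K$. In particular, $\limsup s_k(H)\le1$.

Assume that along a sequence $t\to\infty$ there are Hankel matrices $E_t$ such that $\|E_t\|\le\beta$ and $\rank(H-E_t)\le k+m$. Pass to a limit of the $E_t$, and let $\mathcal E$ be its functional. By the previous paragraph, the matrix
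$$\big\{(\Lambda_1-\mathcal E)(z^{i+j}Q^2)\big\}_{i,j=0}^{2d-1}$$
has rank at most $m$. Subtracting its two diagonal $d\times d$ blocks, we see that the form $(\Lambda_1-\mathcal E)\big((1-z^{2d})Q^2fg\big)$ on $\P_{d-1}$ has rank at most $2m<d$. The contribution of $\Lambda_1$ to this form is a permutation matrix. Hence the contribution of $\mathcal E$ has norm at least $1$.

On the other hand, write $u=u(0)+zu_1$. Cutting and sliding once more,
$$(1-z^{2d})Q^2fg=u(0)f\cdot Qg+u_1(z^d)f\cdot z^dQg.$$
All four factors belong to $\P_n$. Therefore
$$1\le\beta\big(|u(0)|+\|u_1\|_2\big)\le\frac{\sqrt2\,\pi\beta}{p+1}.$$
For large $t$ it follows that $\|H-R\|\ge(p+1)/4.5$ for all admissible $R$, while $s_k(H)\le1.1$. Since $(p+1)/4.5>1.1\,p/5$ and $p/5\ge k/(10d)$, the theorem is proved.
\end{proof}

\section{Other norms and the Paley--Wiener space}\label{sec:appl}

\begin{corollary}\label{cor:norms}
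Let $H$ be a square Hankel matrix, and let $H_k$ be its singular value decomposition truncated to rank $k$. For every $\eps>0$ there is a Hankel matrix $R$ of rank at most $(1+\eps)k$ such that
$$\|H-R\|_*\le C_\eps\|H-H_k\|_*$$
for every unitarily invariant norm $\|\cdot\|_*$.
\end{corollary}
\begin{proof}
Let $\eta=\min(1,\eps/3)$, $d=\lfloor\eta k\rfloor$ and $A=\lceil6/\eta\rceil$. Apply Theorem~\ref{main} with $\eta$ and $k+d$ in place of $\eps$ and $k$. Then $\rank R\le(1+\eta)^2k\le\min(4,1+\eps)k$. We claim that
$$s_j(H-R)\le C_\eta\,s_{k+\lfloor j/A\rfloor}(H),\qquad j\ge0.$$
If $\lfloor j/A\rfloor\le d$, this follows from $\|H-R\|\le C_\eta s_{k+d}(H)$. Otherwise $j\ge6k$, so that $j-4k\ge k+j/A$, and we use that $s_j(H-R)\le s_{j-4k}(H)$. Grouping the singular values according to $j$ modulo $A$ gives $\|H-R\|_*\le AC_\eta\|H-H_k\|_*$.
\end{proof}

We end in the setting of \cite{CP,Rochberg}. For a distribution $f$ on $(0,2)$, let $\Gamma_f$ be the operator on $L^2(0,1)$ with kernel $f(x+y)$. Rochberg proved that a bounded operator $\Gamma_f$ has a symbol $\hat b$ with $\|b\|_{L^\infty(\R)}\lesssim\|\Gamma_f\|$, and that $\Gamma_f$ has finite rank precisely when $f$ is an exponential polynomial. The first statement is the case $k=0$ of the following.

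\begin{corollary}\label{cor:pw}
Let $\Gamma_f$ be bounded, let $k\ge0$, and let $\eps>0$. Then $f=r+\hat b$ on $(0,2)$, where $r$ is an exponential polynomial and
$$\rank\Gamma_r\le(1+\eps)k,\qquad\|b\|_{L^\infty(\R)}\le C_\eps s_k(\Gamma_f).$$
\end{corollary}
\begin{proof}
For $N$ a power of $2$, compress $\Gamma_f$ to the step functions of mesh $1/N$. In the natural basis the compression is a Hankel matrix $H_N$, and $s_k(H_N)\le s_k(\Gamma_f)$. Let $R_N$ be given by Theorem~\ref{main}. Along a subsequence, $H_N-R_N$ converges weakly on $L^2(0,1)$ to an operator $E$ such that
$$\|E\|\le C_\eps s_k(\Gamma_f),\qquad\rank(\Gamma_f-E)\le(1+\eps)k.$$
Let $T_t$ denote translation by $t$. If $g$, $h$ and their translates are supported in $(0,1)$, then $\langle ET_tg,h\rangle=\langle Eg,T_th\rangle$. Indeed, this holds for dyadic step functions and dyadic $t$, and extends by continuity. The distribution kernel of $E$ is thus annihilated by $\partial_x-\partial_y$, so that $E$ is a Hankel operator. It remains to apply Rochberg's two theorems to $E$ and $\Gamma_f-E$.
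\end{proof}

\end{document}
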